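\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\AAA}{\mathbb{A}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{introlemma}{Lemma \ref{pairs}}

\title[Exceptional sequences in type A]{A short proof of the classification of exceptional sequences in type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garver, Igusa, Matherne, and Ostroff classified the exceptional sequences of an arbitrarily oriented quiver of type $\AAA_n$ by labeled strand diagrams. We give a short, elementary proof of their theorem. After one vertex is added to the quiver, the Euler form on initial intervals is the indicator function of a total order, and the same order determines how strands meet. This removes the case analysis over positions of intervals and directions of arrows. We also recover their results on linear extensions and \textbf{c}-matrices.
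\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An exceptional sequence is a list of rigid indecomposable objects with no morphisms or extensions from a later term to an earlier one. The notion comes from work of Gorodentsev and Rudakov on vector bundles \cite{GR}, and Crawley-Boevey developed it for quivers \cite{CB}. In that setting, exceptional sequences encode
\begin{itemize}
\item chains of noncrossing partitions \cite{IT},
\item reflection factorizations of a Coxeter element \cite{IS}, and
\item the \textbf{c}-matrices of an acyclic cluster algebra \cite{ST}.
\end{itemize}
For the linearly oriented quiver of type $\AAA_n$, they were described by noncrossing trees by Araya \cite{A} and by Garver and Matherne \cite{GM}. Garver, Igusa, Matherne, and Ostroff \cite{GIMO} extended the description to all orientations. This paper gives a simpler proof of their theorem, for sequences of every length and over every field.

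Their model records the orientation by a sign vector $\epsilon$ and uses $n+1$ signed points on a horizontal line. A map $\Phi_\epsilon$ sends the indecomposable representation supported on $\{i+1,\dots,j\}$ to the \textbf{strand} which joins the points $i$ and $j$, passing under the positive points and over the negative ones. The substance of the classification is the following statement about pairs, which is \cite[Lemma 3.5]{GIMO}.

\begin{introlemma}
Let $U$ and $V$ be nonisomorphic indecomposable representations of $Q_\epsilon$. Of the two pairs $(U,V)$ and $(V,U)$,
\begin{itemize}
\item[$a)$] neither is exceptional if and only if $\Phi_\epsilon(U)$ and $\Phi_\epsilon(V)$ intersect nontrivially;
\item[$b)$] just the first is exceptional if and only if $\Phi_\epsilon(U)$ is clockwise from $\Phi_\epsilon(V)$;
\item[$c)$] both are exceptional if and only if $\Phi_\epsilon(U)$ and $\Phi_\epsilon(V)$ neither intersect nontrivially nor share an endpoint.
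\end{itemize}
\end{introlemma}

The proof in \cite{GIMO} tabulates $\Hom$ and $\Ext^1$ for intervals that are interlaced, nested, separated, or share an endpoint. This takes four lemmas with nineteen parts, which are then matched with configurations of strands case by case. We use a single identity instead. Add a vertex $0$ to the quiver and let $u_p$ be the indicator vector of $\{0,\dots,p\}$. Then the Euler form satisfies
\[
\langle u_p,u_q\rangle=\begin{cases}1&\text{if } q\preceq p,\\ 0&\text{otherwise,}\end{cases}
\]
where $\prec$ is the clockwise order obtained by pushing the positive points up, and the negative points down, onto a circle. The dimension vector of each indecomposable is a difference $u_j-u_i$. By bilinearity, $\langle V,U\rangle$ vanishes exactly when both ends of $V$ lie in the same one of the two half-open arcs cut out by the ends of $U$. All three parts of the lemma are contained in this criterion.

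Several ingredients have appeared before. The closest earlier argument is that of E.~Gorsky and M.~Gorsky \cite[Section 2]{GG}, who treat the linear orientation and describe by arcs the bases of roots in which the Euler (or Seifert) form is triangular. The Euler form is also used in \cite{GIMO}, to compute $\Ext^1$ within individual cases. The placement of the points on a circle is Reading's polygon \cite{Re}, whose chords were identified with indecomposable representations by Barnard, Gunawan, Meehan, and Schiffler \cite{BGMS}. For the passage between strands and chords, see also \cite[Section 5]{GIMO} and \cite[Section 2]{ISen}. The contribution here is to combine these ideas through the identity above, which handles all orientations at once.

There are two other routes to such a classification. One is to read the exceptional pairs off the Auslander--Reiten quiver of the linear orientation \cite[Lemmas 3.1 and 3.2]{A} and carry them through a derived equivalence. The other is to specialize the surface model for derived categories of gentle algebras \cite{OPS,CS}. Our proof needs neither theory. It quotes only the list of indecomposables, the formula for the Euler form, and the Jordan curve theorem.

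Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:class}, we deduce from Lemma~\ref{pairs} the classifications of exceptional collections (Theorem~\ref{collections}) and exceptional sequences (Theorem~\ref{sequences}). The lemma is proved in Section~\ref{sec:proof}. Section~\ref{sec:app}, which is not needed for these theorems, treats linear extensions and \textbf{c}-matrices.

\section{Preliminaries}\label{sec:prelim}

We work over an arbitrary field $\Bbbk$. Representations are finite dimensional and are taken up to isomorphism. For a statement $S$, the symbol $[S]$ is $1$ if $S$ is true and $0$ otherwise.

\subsection{Representations of quivers}

Let $Q$ be a finite acyclic quiver. A \textbf{representation} $V$ consists of a vector space $V_v$ for each vertex $v$ and a linear map $V_a\colon V_v\to V_w$ for each arrow $a\colon v\to w$. A \textbf{morphism} $\theta\colon V\to U$ is a family of linear maps $\theta_v\colon V_v\to U_v$ with $\theta_wV_a=U_a\theta_v$ for each such arrow. The \textbf{Euler form} of $Q$ is
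\[
\langle x,y\rangle:=\sum_{v}x_vy_v-\sum_{a\colon v\to w}x_vy_w .
\]
We write $\langle V,U\rangle$ for its value on the dimension vectors of $V$ and $U$. It is standard \cite{Ri} that $\Ext^s(V,U)=0$ for $s\ge2$ and that
\begin{equation}\label{euler}
\langle V,U\rangle=\dim\Hom(V,U)-\dim\Ext^1(V,U).
\end{equation}

An indecomposable $V$ is \textbf{exceptional} if $\Ext^1(V,V)=0$. Two exceptional representations form an \textbf{exceptional pair} $(U,V)$ if $\Hom(V,U)=0=\Ext^1(V,U)$. An \textbf{exceptional sequence} is a sequence $(V_1,\dots,V_k)$ of exceptional representations, with $k\ge1$, in which $(V_\ell,V_m)$ is an exceptional pair whenever $\ell<m$. Its terms are necessarily distinct, and the set of its terms is called an \textbf{exceptional collection}.

\subsection{Quivers of type $\AAA_n$}

Fix $\epsilon=(\epsilon_0,\dots,\epsilon_n)\in\{+,-\}^{n+1}$. For $0\le p<n$, let $a_p$ be the arrow $p\to p+1$ if $\epsilon_p=+$ and the arrow $p\leftarrow p+1$ if $\epsilon_p=-$. The quiver $Q_\epsilon$ has vertices $1,\dots,n$ and arrows $a_1,\dots,a_{n-1}$. Every quiver of type $\AAA_n$ has this form. By Gabriel's theorem \cite{G}, its indecomposables are the representations $X_{i,j}$ with $0\le i<j\le n$, where $X_{i,j}$ has $\Bbbk$ at the vertices $i+1,\dots,j$, identity maps between these, and zero elsewhere.

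Adjoining the vertex $0$ and the arrow $a_0$ does not change the Euler form on vectors that vanish at $0$, so we may compute in this larger quiver. For $0\le p\le n$, let $u_p\in\mathbb Z^{n+1}$ be the indicator vector of $\{0,\dots,p\}$. Then
\begin{equation}\label{difference}
\udim X_{i,j}=u_j-u_i .
\end{equation}

\section{Strand diagrams}

We recall the model of \cite{GIMO}, derive the classification from the lemma on pairs, and then prove that lemma.

\subsection{Exceptional sequences and strand diagrams}\label{sec:class}

Mark points $z_p=(x_p,0)$ in the plane, where $-1<x_0<\dots<x_n<1$. Let $R_p$ be the closed vertical ray from $z_p$, pointing up if $\epsilon_p=+$ and down if $\epsilon_p=-$. To pass under the positive points and over the negative points is to avoid these rays.

\begin{definition}
For $i<j$, the \textbf{strand} $c(i,j)=c(j,i)$ is the isotopy class of simple piecewise smooth curves from $z_i$ to $z_j$ which lie in the strip $x_i\le x\le x_j$ and meet $R_0\cup\dots\cup R_n$ only in $z_i$ and $z_j$. Setting $\Phi_\epsilon(X_{i,j}):=c(i,j)$ gives a bijection from indecomposables to strands.

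Call two curves \textbf{noncrossing} if they are disjoint except possibly for a common endpoint. Two distinct strands \textbf{intersect nontrivially} if they have no noncrossing representatives. If distinct strands $c$ and $c'$ share an endpoint $z_p$, then $c$ is \textbf{clockwise from} $c'$ if they have noncrossing representatives such that, turning clockwise about $z_p$ from $R_p$, one meets $c'$ before $c$.\footnote{In \cite{GIMO}, crossings are taken to be transversal, and the clockwise relation is given by six local pictures. Curves there also stay weakly below the horizontal line near a positive endpoint, and weakly above it near a negative one. The curves constructed in Lemma~\ref{chords} have this property, so imposing it changes nothing below.}
\end{definition}

The strands ending at a given point are linearly ordered by the clockwise relation (see Lemma~\ref{chords}).

\begin{definition}
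A \textbf{strand diagram} is a nonempty set of strands, no two of which intersect nontrivially, that forms a forest on the vertex set $\{z_0,\dots,z_n\}$. A \textbf{good labeling} of a diagram with $k$ strands is a bijection from its strands to $\{1,\dots,k\}$ which gives $c$ a larger label than $c'$ whenever $c$ is clockwise from $c'$.
\end{definition}

\begin{example}\label{ex}
Let $\epsilon=(+,-,+,-)$, so that $Q_\epsilon$ is $1\leftarrow2\to3$. Figure~\ref{fig} shows the diagram $\{c(0,1),c(0,3),c(2,3)\}$. Both $c(0,1)$ and $c(2,3)$ are clockwise from $c(0,3)$, so the good labelings are the two in which $c(0,3)$ has label $1$.
\end{example}

\begin{figure}[ht]
\begin{tikzpicture}
\draw[dashed] (0,0)--(0,1.2) (2,0)--(2,1.2) (1,0)--(1,-1.2) (3,0)--(3,-1.2);
\draw[thick,blue] (0,0)--(1,0) (2,0)--(3,0);
\draw[thick,blue] (0,0) sin (.75,.5) cos (1.5,0) sin (2.25,-.5) cos (3,0);
\foreach \x in {0,1,2,3} \fill (\x,0) circle[radius=2pt];
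\node[left] at (0,0) {$z_0$};
\node[below left] at (1,0) {$z_1$};
\node[above right] at (2,0) {$z_2$};
\node[right] at (3,0) {$z_3$};
\begin{scope}[xshift=6.5cm]
\draw (0,0) circle[radius=1.1];
\draw[thick,blue] (253:1.1)--(143:1.1)--(323:1.1)--(73:1.1);
\foreach \a/\p in {143/0,253/1,73/2,323/3}
 {\fill (\a:1.1) circle[radius=2pt]; \node at (\a:1.45) {$P_{\p}$};}
\end{scope}
\end{tikzpicture}
\caption{A strand diagram, with the rays dashed, and the corresponding chords of Section~\ref{sec:proof}. Here $0\prec2\prec3\prec1$.}
\label{fig}
\end{figure}

\begin{lemma}\label{pairs}
Let $U$ and $V$ be nonisomorphic indecomposable representations of $Q_\epsilon$. Of the two pairs $(U,V)$ and $(V,U)$,
\begin{itemize}
\item[$a)$] neither is exceptional if and only if $\Phi_\epsilon(U)$ and $\Phi_\epsilon(V)$ intersect nontrivially;
\item[$b)$] just the first is exceptional if and only if $\Phi_\epsilon(U)$ is clockwise from $\Phi_\epsilon(V)$;
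\item[$c)$] both are exceptional if and only if $\Phi_\epsilon(U)$ and $\Phi_\epsilon(V)$ neither intersect nontrivially nor share an endpoint.
\end{itemize}
\end{lemma}

We prove this in Section~\ref{sec:proof}, where we also check that every indecomposable is exceptional. It follows that a sequence of distinct indecomposables is exceptional if and only if no two of its strands intersect nontrivially and
\begin{equation}\label{star}
\text{of any two strands sharing an endpoint, the earlier is clockwise from the later.}\tag{$*$}
\end{equation}

\begin{theorem}[{\cite[Theorem 3.6]{GIMO}}]\label{collections}
The map $\Phi_\epsilon$ induces a bijection from the exceptional collections of $Q_\epsilon$ to the strand diagrams.
\end{theorem}

\begin{proof}
Let $(V_1,\dots,V_k)$ be an exceptional sequence. No two of its strands intersect nontrivially. By \eqref{euler}, the matrix $(\langle V_\ell,V_m\rangle)$ is triangular with nonzero diagonal, which gives the familiar fact that the vectors $\udim V_\ell$ are linearly independent. Around a cycle of strands, a signed sum of these vectors would telescope to zero by \eqref{difference}. So the strands form a forest, and hence a strand diagram.

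Conversely, we show by induction on the number of strands that every strand diagram can be listed so that \eqref{star} holds. This is trivial for one strand. Otherwise, remove a strand $c$ that ends at a leaf of the forest, and list the rest. Only the other endpoint of $c$ can be shared. Among the listed strands ending there, those which are clockwise from $c$ precede the others, by \eqref{star}. Insert $c$ between these two groups.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.9]{GIMO}}]\label{sequences}
For $1\le k\le n$, the map
\[
(V_1,\dots,V_k)\longmapsto\{(\Phi_\epsilon(V_\ell),\,k+1-\ell)\}_{1\le\ell\le k}
\]
is a bijection from the exceptional sequences of $Q_\epsilon$ of length $k$ to the strand diagrams with $k$ strands and a good labeling.
\end{theorem}

\begin{proof}
By Theorem~\ref{collections}, exceptional sequences correspond to the listings of strand diagrams that satisfy \eqref{star}. Earlier strands receive larger labels, so \eqref{star} says exactly that the labeling is good.
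\end{proof}

\subsection{Proof of Lemma~\ref{pairs}}\label{sec:proof}

Let $P_p:=\bigl(x_p,\epsilon_p\sqrt{1-x_p^2}\bigr)$ be the point where $R_p$ meets the unit circle. Write $p\prec q$ if $P_p$ comes before $P_q$ when the circle is traversed clockwise from $(-1,0)$. This lists the positive indices in increasing order and then the negative indices in decreasing order, so
\begin{equation}\label{order}
p\prec q\iff (p<q\text{ and }\epsilon_p=+)\ \text{ or }\ (q<p\text{ and }\epsilon_q=-).
\end{equation}
For $i\ne j$, let $A(i,j)$ be the set of indices on the clockwise arc from $P_i$ to $P_j$, with $i$ included and $j$ excluded. Its complement is $A(j,i)$.

We first reduce to the Euler form. The reduction is well known for all Dynkin quivers, and for intervals it has a direct proof.

\begin{lemma}\label{numerical}
Let $U$ and $V$ be indecomposable. Then both are exceptional, and $(U,V)$ is an exceptional pair if and only if $\langle V,U\rangle=0$.
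\end{lemma}

\begin{proof}
Suppose that $\theta\colon V\to U$ is a nonzero morphism. It vanishes outside the interval $I:=\supp V\cap\supp U$. The arrows inside $I$ act by identity maps, so $\theta$ is the same nonzero scalar at all vertices of $I$. Thus $I\neq\emptyset$ and $\dim\Hom(V,U)=1$.

Now $\langle V,U\rangle$ is $|I|$ minus the number of arrows $a\colon v\to w$ with $v\in\supp V$ and $w\in\supp U$. Such an arrow has an end in $I$, since otherwise $v$ and $w$ would lie on opposite sides of $I$. In the equation $\theta_wV_a=U_a\theta_v$, the left side is nonzero exactly when $w\in I$, and the right side exactly when $v\in I$. Hence both ends are in $I$, and $\langle V,U\rangle=|I|-(|I|-1)=1$.

Taking $U=V$ and using \eqref{euler} gives $\Ext^1(V,V)=0$. In general, we have shown that $\langle V,U\rangle=0$ forces $\Hom(V,U)=0$, and then $\Ext^1(V,U)=0$ by \eqref{euler}. The converse is immediate from \eqref{euler}.
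\end{proof}

The next two lemmas express the Euler form and the geometry of strands in terms of the circle.

\begin{lemma}\label{identity}
For $0\le p,q\le n$, we have $\langle u_p,u_q\rangle=[q\preceq p]$.
\end{lemma}

\begin{proof}
Let $m=\min(p,q)$. The vertices $0,\dots,m$ and the arrows between them contribute $(m+1)-m=1$. The only other arrow that can start in $\{0,\dots,p\}$ and end in $\{0,\dots,q\}$ is $a_m$. By \eqref{order}, it does so exactly when $p\prec q$.
\end{proof}

\begin{lemma}\label{chords}
Let $c(i,j)$ and $c(p,q)$ be distinct strands.
\begin{itemize}
\item[$a)$] They intersect nontrivially if and only if $i,j,p,q$ are distinct and $A(i,j)$ contains exactly one of $p,q$.
\item[$b)$] If $p=i$, then $c(i,j)$ is clockwise from $c(i,q)$ if and only if $q\in A(i,j)$.
\end{itemize}
In particular, the clockwise relation linearly orders the strands at $z_i$, according to the clockwise distance of their other ends from $P_i$.
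\end{lemma}

\begin{proof}
Choose a smooth function $g\colon\mathbb R\to\mathbb R$ that equals $\epsilon_r\sqrt{1-x^2}$ near each $x_r$. The diffeomorphism $(x,y)\mapsto(x,y+g(x))$ takes $z_r$ to $P_r$, and takes $R_r$ to a ray that meets the closed unit disk only at $P_r$. So the preimage of the chord $P_iP_j$ represents $c(i,j)$. The condition in $a)$ says that the chords $P_iP_j$ and $P_pP_q$ cross. When it fails, in particular in the setting of $b)$, the strands therefore have noncrossing representatives.

Now let $\gamma\in c(i,j)$ and $\gamma'\in c(p,q)$ be any noncrossing representatives. Enclose them and the marked points in a large rectangle with horizontal and vertical sides. The rays leave it in the clockwise order $\prec$. Enter the rectangle along $R_i$, follow $\gamma$, and leave along $R_j$. By the Jordan curve theorem, this path divides the rectangle into a left side and a right side. For $r\ne i,j$ the ray $R_r$ misses the path, so $z_r$ is on the left exactly when $r\in A(i,j)$. Apart from a shared endpoint, $\gamma'$ also misses the path, so it stays on one side.

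If $i,j,p,q$ are distinct, it follows that $A(i,j)$ contains both or neither of $p,q$, which completes $a)$. If $p=i$, the clockwise turn about $z_i$ from $R_i$ to $\gamma$ sweeps through the left side, so it meets $\gamma'$ exactly when $q\in A(i,j)$. This is $b)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{pairs}]
Let $\Phi_\epsilon(U)=c(i,j)$ and $\Phi_\epsilon(V)=c(p,q)$. If $i\prec j$, then Lemma~\ref{identity} gives $\langle u_r,u_i-u_j\rangle=[i\preceq r]-[j\preceq r]=[r\in A(i,j)]$ for every $r$. By \eqref{difference},
\[
\langle V,U\rangle=\pm\bigl([p\in A(i,j)]-[q\in A(i,j)]\bigr).
\]
Exchanging $i$ and $j$ replaces $A(i,j)$ by its complement, so this also holds if $j\prec i$. By Lemma~\ref{numerical}, the pair $(U,V)$ is exceptional if and only if $A(i,j)$ contains both or neither of $p,q$.

If the strands share no endpoint, this condition says that they do not intersect nontrivially, by Lemma~\ref{chords}~$a)$. The same applies to $(V,U)$. So neither pair is exceptional if the strands intersect nontrivially, and both are exceptional otherwise.

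If the strands share an endpoint, they do not intersect nontrivially, and we may name the ends so that $p=i$. Since $i\in A(i,j)$, the condition becomes $q\in A(i,j)$. By Lemma~\ref{chords}~$b)$, it says that $\Phi_\epsilon(U)$ is clockwise from $\Phi_\epsilon(V)$. Exactly one of the two strands is clockwise from the other, so exactly one of the two pairs is exceptional. This proves $a)$, $b)$, and $c)$.
\end{proof}

\section{Applications}\label{sec:app}

The proof of the classification is now complete. We end by recovering two further results of \cite{GIMO}.

\subsection{Exceptional sequences and linear extensions}

On a strand diagram $d$, put $c'<c$ whenever $c$ is clockwise from $c'$. Since $d$ has a good labeling, these relations generate a partial order $\mathcal P_d$. Its linear extensions are by definition the good labelings of $d$. Theorem~\ref{sequences} therefore gives the following.

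\begin{corollary}[{cf.\ \cite[Theorem 5.4]{GIMO}}]
The exceptional sequences with strand diagram $d$ are in bijection with the linear extensions of $\mathcal P_d$.
\end{corollary}

\subsection{Oriented diagrams and \textbf{c}-matrices}

The \textbf{c}-matrices of $Q_\epsilon$ are defined by quiver mutation and are taken up to permutation of rows \cite[Section 2.1]{GIMO}. All we need is their characterization by Speyer and Thomas \cite{ST}. In the conventions of \cite{GIMO}, it says that $n$ vectors are the rows of a \textbf{c}-matrix if and only if they have the form $\pm\udim V_1,\dots,\pm\udim V_n$ for an exceptional sequence $(V_1,\dots,V_n)$ such that
\begin{itemize}
\item[$i)$] there is no nonzero morphism between distinct terms of the same sign, and
\item[$ii)$] the negative terms precede the positive terms.
\end{itemize}
Record the signs by orienting positive strands to the right and negative strands to the left. The resulting oriented diagrams were determined in \cite{GIMO} by means of mixed cobinary trees. They can also be read directly from $i)$ and $ii)$.

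\begin{theorem}[{cf.\ \cite[Theorem 3.15]{GIMO}}]
The \textbf{c}-matrices of $Q_\epsilon$ correspond bijectively to the oriented strand diagrams with $n$ strands in which the strands at each $z_p$, read clockwise, form a subsequence of
\[
\begin{array}{ll}
(\text{outgoing to the right},\ \text{incoming},\ \text{outgoing to the left})&\text{if }\epsilon_p=+,\\
(\text{incoming from the left},\ \text{outgoing},\ \text{incoming from the right})&\text{if }\epsilon_p=-.
\end{array}
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{collections}, it suffices to translate $i)$ and $ii)$ for an exceptional collection with signs. Let $U\ne V$ belong to it. There is no nonzero morphism between them if their strands share no endpoint, by Lemma~\ref{pairs}~$c)$. There is none if the strands lie on opposite sides of a shared endpoint, since the supports are then disjoint. If the strands lie on the same side of a shared endpoint, then \eqref{difference} and the identity $\langle u_p,u_q\rangle+\langle u_q,u_p\rangle=1+[p=q]$ give $\langle U,V\rangle+\langle V,U\rangle=1$, so there is a nonzero morphism in some direction. Thus $i)$ says that no two strands at a point have both the same side and the same sign.

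An exceptional ordering satisfying $ii)$ exists if and only if, at each point, the negative strands are clockwise from the positive ones. Necessity follows from \eqref{star}. For sufficiency, take any exceptional ordering and move the negative terms to the front, keeping the order within each sign. This preserves \eqref{star}.

At a positive point, the clockwise order lists the strands on the right before those on the left. The two conditions therefore allow exactly the subsequences of
\[
(\text{right positive},\ \text{right negative},\ \text{left positive},\ \text{left negative})
\]
that omit at least one of the two middle entries. The middle entries are the incoming strands, so this is the first pattern. At a negative point, left and right are exchanged and the middle entries are the outgoing strands, which gives the second pattern.
\end{proof}

\begin{thebibliography}{GIMO19}

\bibitem[Ara13]{A}
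T.~Araya, \emph{Exceptional sequences over path algebras of type $A_n$ and non-crossing spanning trees}, Algebr. Represent. Theory \textbf{16} (2013), 239--250. arXiv:0904.2831.

\bibitem[BGMS23]{BGMS}
E.~Barnard, E.~Gunawan, E.~Meehan, and R.~Schiffler, \emph{Cambrian combinatorics on quiver representations (type $\mathbb A$)}, Adv. in Appl. Math. \textbf{143} (2023). arXiv:1912.02840.

\bibitem[CS22]{CS}
W.~Chang and S.~Schroll, \emph{Exceptional sequences in the derived category of a gentle algebra}, arXiv:2205.15830.

\bibitem[CB93]{CB}
W.~Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, Representations of algebras (Ottawa, 1992), CMS Conf. Proc. \textbf{14} (1993), 117--124.

\bibitem[Gab72]{G}
P.~Gabriel, \emph{Unzerlegbare Darstellungen I}, Manuscripta Math. \textbf{6} (1972), 71--103.

\bibitem[GIMO19]{GIMO}
A.~Garver, K.~Igusa, J.~P. Matherne, and J.~Ostroff, \emph{Combinatorics of exceptional sequences in type A}, Electron. J. Combin. \textbf{26} (2019). Statement numbers refer to arXiv:1506.08927.

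\bibitem[GM15]{GM}
A.~Garver and J.~P. Matherne, \emph{A combinatorial model for exceptional sequences in type A}, DMTCS Proc. FPSAC'15 (2015), 393--404. arXiv:1412.3365.

\bibitem[GR87]{GR}
A.~L. Gorodentsev and A.~N. Rudakov, \emph{Exceptional vector bundles on projective spaces}, Duke Math. J. \textbf{54} (1987), 115--130.

\bibitem[GG11]{GG}
E.~Gorsky and M.~Gorsky, \emph{A braid group action on parking functions}, arXiv:1112.0381.

\bibitem[IS10]{IS}
K.~Igusa and R.~Schiffler, \emph{Exceptional sequences and clusters}, J. Algebra \textbf{323} (2010), 2183--2202.

\bibitem[IS23]{ISen}
K.~Igusa and E.~Sen, \emph{Exceptional sequences of type $B_n/C_n$ and those in the abelian tube}, arXiv:2310.01700.

\bibitem[IT09]{IT}
C.~Ingalls and H.~Thomas, \emph{Noncrossing partitions and representations of quivers}, Compos. Math. \textbf{145} (2009), 1533--1562.

\bibitem[OPS18]{OPS}
S.~Opper, P.-G. Plamondon, and S.~Schroll, \emph{A geometric model for the derived category of gentle algebras}, arXiv:1801.09659.

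\bibitem[Rea06]{Re}
N.~Reading, \emph{Cambrian lattices}, Adv. Math. \textbf{205} (2006), 313--353.

\bibitem[Rin76]{Ri}
C.~M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\bibitem[ST13]{ST}
D.~Speyer and H.~Thomas, \emph{Acyclic cluster algebras revisited}, Algebras, quivers and representations, Abel Symp. \textbf{8}, Springer, 2013, 275--298. arXiv:1203.0277.

\end{thebibliography}

\end{document}
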